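# Sharp coercivity conditions for Lipschitz regularity of censored nonlocal Hamilton–Jacobi equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barles and Topp proved that bounded subsolutions of $-\mathcal Iu+b|Du|^m=A$ are globally Lipschitz in a $C^1$ domain when $\mathcal I$ is a censored operator of order $\sigma<1$ and $m>\sigma$. They left the critical case $m=\sigma$ open. We show that the theorem holds at $m=\sigma$ for the censored fractional Laplacian, and fails at $m=\sigma$ for general censored operators. In both settings we find the necessary and sufficient condition on a general gradient term $h(|Du|)$. We also extend the theorem to uniform domains, and we obtain a Lipschitz bound independent of the subsolution at the endpoint $m=1$.

## 1. Introduction

### Setting

Fix $\sigma\in(0,1)$ and put $\alpha=1-\sigma$. Let $\Omega\subset\mathbb R^N$ be a bounded domain and $d(x)=\operatorname{dist}(x,\partial\Omega)$. For each $x\in\Omega$, let $\mu_x$ be a nonnegative Borel measure on $\overline\Omega\setminus\{x\}$ with
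$$\mu_x\{y:|y-x|\ge r\}\le\Lambda r^{-\sigma}\qquad(r>0).\tag{T}$$
No regularity in $x$ is assumed. Set
$$\mathcal Iu(x)=\int [u(y)-u(x)]\,\mu_x(dy).$$
The choice $\mu_x(dy)=\mathbf 1_\Omega(y)|x-y|^{-N-\sigma}dy$ gives the *censored fractional Laplacian* $\mathcal I_\Omega$.

Let $h$ be an increasing homeomorphism of $[0,\infty)$ and let $A>0$. We study
$$-\mathcal Iu+h(|Du|)\le A\quad\text{in }\Omega.\tag{E}$$

A *subsolution* is a bounded upper semicontinuous function $u$ on $\Omega$ such that
$$h(|D\phi(x)|)\le A+\mathcal Iu(x)$$
whenever a $C^1$ function $\phi$ touches $u$ locally from above at $x\in\Omega$. At such a point the positive part of the integrand is integrable, by (T). This is the usual viscosity definition after the radius of the small ball is sent to zero.

On $\partial\Omega$ we define $u$ by its upper limit from $\Omega$, as in [BT, Remark 4.4]. This affects (E) only if the measures charge $\partial\Omega$.

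The domain is *$Q$-uniform*, with $Q\ge1$, if any $x,y\in\Omega$ are joined by an arclength-parametrized curve $\gamma:[0,\ell]\to\Omega$ such that
$$\ell\le Q|x-y|,\qquad \min(s,\ell-s)\le Q\,d(\gamma(s)).$$
Bounded Lipschitz domains and the von Koch snowflake are uniform.

### Previous results

Capuzzo Dolcetta, Leoni and Porretta [CLP] proved Hölder estimates for subsolutions of superquadratic second-order equations. Barles, Koike, Ley and Topp [BKLT] obtained nonlocal versions for $h(p)=bp^m$ with $m>\sigma$. These include interior Lipschitz estimates when $\sigma<1<m$.

The best global result I know is due to Barles and Topp [BT, Theorem 3.5]. It states that subsolutions are globally Lipschitz if $\Omega$ is $C^1$ and $h(p)=bp^m$ with $m>\sigma$. Their hypotheses on the measures include (T). The constant depends on $\operatorname{osc}u$, and [BT, Corollary 3.4] removes this dependence when $m>1$. They remark that the case $m=\sigma<1$ "seems to be difficult".

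The recent interior estimates of Biswas, Sen and Topp [BST, Theorem 1.1] for subsolutions still require $m$ to exceed the order of the operator. The results of [BLT] and [CLLT] concern solutions in $\mathbb R^N$ with $m>1$. To my knowledge, even interior Lipschitz regularity of subsolutions was open for $m=\sigma<1$.

### New results

Put $f(p)=(h(p)/p)^{1/\alpha}$, and consider the conditions
$$\int_1^\infty f(p)\,dp=\infty,\tag{I}$$
$$\int_1^\infty h(p)^{-1/\sigma}\,dp<\infty.\tag{B}$$
Under (B), monotonicity gives $p\,h(p)^{-1/\sigma}\to0$. Hence $f(p)\ge1/p$ for large $p$, so (B) implies (I). For $q\ge1$ put
$$K_q=\sigma^{-1}(16\Lambda q^\sigma/\alpha)^{1/\alpha}.$$

**Theorem 1 (global regularity).** *Let $\Omega$ be $Q$-uniform. Assume (T) and one of the following.*

* *(a) $\mu_x(dy)\le C\,\mathbf 1_\Omega(y)|x-y|^{-N-\sigma}dy$, and near infinity $h$ has a regularly varying minorant satisfying (I).*
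* *(b) $h$ satisfies (B).*
* *(c) $\Omega$ is $C^1$, $\mathcal I=\mathcal I_\Omega$, and $h$ satisfies (I).*

*Then every subsolution satisfies $|u(x)-u(y)|\le QL|x-y|$ on $\overline\Omega$, for some $L\ge p_0:=h^{-1}(4A)$ with*
$$\int_{p_0}^L f(p)\,dp\le K_Q\operatorname{osc}u,\qquad \int_{p_0}^L f(p)\,\frac{dp}p\le K_Q\,Q\operatorname{diam}\Omega.\tag{1}$$

Case (b) contains the theorem of [BT]. Case (a) includes the critical term $h(p)=bp^\sigma$, for which (1) gives
$$L\le(4A/b)^{1/\sigma}\exp\big(K_Qb^{-1/\alpha}\operatorname{osc}u\big).\tag{2}$$
For $h(p)=bp$, case (b) gives a bound independent of $u$:
$$L\le(4A/b)\exp\big(K_Qb^{-1/\alpha}Q\operatorname{diam}\Omega\big).\tag{3}$$

**Theorem 2 (interior regularity).** *Under (T) and (I), every subsolution is locally Lipschitz in $\Omega$.*

**Theorem 3 (sharpness).** *Let $\Omega$ be any bounded domain.*

1. *If (I) fails, then (E) with $\mathcal I=\mathcal I_\Omega$ has, for some $A$, a subsolution that is not locally Lipschitz.*
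2. *Suppose (B) fails, and let $\varpi$ be any modulus of continuity. There are measures satisfying (T), with jointly continuous densities, and a function $u\in C^\infty(\Omega)\cap C(\overline\Omega)$ with $h(|Du|)\le\mathcal Iu$, such that no multiple of $\varpi$ is a modulus of continuity of $u$.*
3. *The exponential dependence on $\operatorname{osc}u$ in (2) is necessary, even for $\mathcal I_\Omega$.*
4. *For $h(p)=p^m$ with $m<1$, there are measures as in (a) and a constant $A$ for which (E) has subsolutions of arbitrarily large oscillation.*

These theorems give the following necessary and sufficient conditions for regularity of all subsolutions, for all $A$.

| Regularity | General $h$ | $h=p^m$ | $h\sim p^\sigma(\log p)^\beta$ |
|---|---|---|---|
| Locally Lipschitz, all measures with (T) | (I) | $m\ge\sigma$ | $\beta\ge\sigma-1$ |
| Globally Lipschitz, $\mathcal I_\Omega$, $C^1$ domain | (I) | $m\ge\sigma$ | $\beta\ge\sigma-1$ |
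| Globally Lipschitz, all measures with (T), uniform domain | (B) | $m>\sigma$ | $\beta>\sigma$ |

For regularly varying $h$, the second row holds in every uniform domain.

**Method.** We replace the comparison cones of [BT] by a concave profile. The use of an unbounded concave modulus at critical scaling is inspired by Kiselev, Nazarov and Volberg [KNV]. Condition (I) resembles Gripenberg's Osgood-type condition for Volterra equations [G]. To reach the boundary, we compose the profile with a weighted geodesic distance. In the critical case this distance is a combination of the Euclidean and quasihyperbolic metrics; see [GO] for the latter.

Throughout the proofs, $M=\operatorname{osc}u$, and we may assume $M>0$.

## 2. The profile and interior regularity

Let $\varphi$ be nondecreasing and locally absolutely continuous, with $\varphi(0)=0$. By (T) and Fubini's theorem,
$$\int\varphi(|y-x|)\,\mu_x(dy)\le\Lambda\int_0^\infty\varphi'(s)s^{-\sigma}ds.\tag{4}$$
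In particular,
$$\int\min(a,b|y-x|)\,\mu_x(dy)\le\Lambda\alpha^{-1}a^\alpha b^\sigma.\tag{5}$$
For a concave function $\omega$, the symbol $\omega'$ denotes the right derivative.

**Lemma 4.** *Assume (I), and let $p_0,M>0$ and $q\ge1$. There is $L\ge p_0$ with $\int_{p_0}^Lf\le K_qM$ and the following property. For every $M'>M$ sufficiently close to $M$, there are $R>0$ and a continuous concave function $\omega$ on $[0,\infty)$ such that:*

* *(i) $\omega(0)=0$, $p_0\le\omega'\le L$ on $[0,R)$, and $\omega=M'$ on $[R,\infty)$;*
* *(ii) for $0\le t<R$ and $x\in\Omega$,*
$$\int[\omega(t+q|y-x|)-\omega(t)]\,\mu_x(dy)\le\tfrac14h(\omega'(t));$$
* *(iii) $\int_{p_0}^Lf(p)\,dp/p\le K_qR$.*

*Proof.* Define $p_j\uparrow\infty$ and $r_j>0$, for $j\geq 0$, by
$$h(p_j)=2^jh(p_0),\qquad \Lambda q^\sigma\alpha^{-1}p_jr_j^\alpha=\tfrac18h(p_j).$$
On $[p_j,p_{j+1}]$ we have $f(p)\le(2h(p_j)/p)^{1/\alpha}=\sigma K_qr_j(p_j/p)^{1/\alpha}$. Integration gives
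$$\int_{p_j}^{p_{j+1}}f\,dp\le K_qp_jr_j,\qquad\int_{p_j}^{p_{j+1}}f\,\frac{dp}p\le K_qr_j.\tag{6}$$
By (I), $\sum p_jr_j=\infty$. Let $n$ be the first index with $\sum_{j\le n}p_jr_j>M$, and put $L=p_n$. Then $\int_{p_0}^Lf\le K_qM$.

Let $M<M'\le\sum_{j\le n}p_jr_j$. Starting from $\omega(0)=0$, give $\omega$ the successive slopes $p_n,p_{n-1},\dots,p_0$ on intervals of lengths $r_n',r_{n-1},\dots,r_0$, and then slope zero. Here $r_n'\in(0,r_n]$ is chosen so that the total height is $M'$. Let $R$ be the sum of the lengths. Then (i) holds, and (iii) follows from (6).

Suppose $\omega'(t)=p_j$. The nonzero values of $s\mapsto\omega'(t+s)$ are the $p_i$ with $i\le j$, and each is taken on an interval of length at most $r_i$. By (4), the integral in (ii) is at most
$$\Lambda q^\sigma\int_0^\infty\omega'(t+s)s^{-\sigma}ds\le\Lambda q^\sigma\sum_{i\le j}\frac{p_ir_i^\alpha}{\alpha}=\frac18\sum_{i\le j}h(p_i)\le\frac14h(p_j).\qquad\square$$

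**Proof of Theorem 2.** Fix $x_0\in\Omega$. Apply Lemma 4 with $q=1$, $M'<2M$, and
$$p_0=p_0(x_0)=\max\{h^{-1}(4A),\,2M/d(x_0)\}.$$
Then $R\le M'/p_0<d(x_0)$.

Suppose that $u-u(x_0)-\omega(|\cdot-x_0|)$ has a positive maximum over $\overline\Omega$, attained at $x$. Then $t=|x-x_0|$ lies in $(0,R)$, so $x\in\Omega$. Put $p=\omega'(t)$. For all $y$,
$$u(y)-u(x)\le\omega(|y-x_0|)-\omega(t).$$
By concavity the right side is at most $p(|y-x_0|-t)$. This provides a test function whose gradient has length $p$. The right side is also at most $\omega(t+|y-x|)-\omega(t)$. Hence
$$h(p)\le A+\tfrac14h(p)\le\tfrac12h(p),$$
a contradiction. We have proved that
$$u(y)-u(x_0)\le L(x_0)|y-x_0|\quad(y\in\overline\Omega),\qquad\int_{p_0(x_0)}^{L(x_0)}f\le K_1M.\tag{7}$$
By (I), $L(x_0)$ is bounded on compact subsets of $\Omega$. $\square$

This proof does not use censoring. It also applies to the ordinary fractional Laplacian, with $M$ the oscillation over $\mathbb R^N$.

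At a point of differentiability, a continuous function can be touched from above by a $C^1$ function. Under (I) we therefore have
$$h(|Du(x)|)\le A+\mathcal Iu(x)\tag{8}$$
at every point of differentiability, and so almost everywhere.

## 3. A criterion for regularity up to the boundary

Let $\Omega$ be $Q$-uniform, and let $W:(0,\infty)\to(0,\infty)$ be continuous and nonincreasing. For $x\in\Omega$ and $y\in\overline\Omega$ put
$$\delta_{xy}=\frac{\min(d(x),d(y))}{3Q},\qquad \Gamma(x,y)=6Q\int_{\delta_{xy}}^{\delta_{xy}+|x-y|}W,\qquad J(x)=\int\Gamma(x,y)\,\mu_x(dy).$$
The function $\Gamma(x,\cdot)$ is continuous from $\overline\Omega$ to $[0,\infty]$.

Let $\gamma$ be a uniform curve joining $x,y\in\Omega$. For $s\le\ell/2$,
$$d(x)+s\le d(\gamma(s))+2s\le3Q\,d(\gamma(s)).$$
The symmetric estimate holds on the other half of the curve. Therefore
$$\int_\gamma W(d)\,ds\le\Gamma(x,y).\tag{9}$$
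Also, writing $d=d(x)$, inequality (5) gives
$$\int_{|y-x|<d/2}\Gamma(x,y)\,\mu_x(dy)\le C\,d^\alpha\, W\big(d/(6Q)\big).\tag{10}$$

**Proposition 5.** *Assume (T) and (I), and let $u$ be a subsolution. Suppose that*
$$\limsup_{\eta\downarrow0}\ \sup_{x\in\Omega}\Big[\eta J(x)-\tfrac14h\big(\eta W(d(x))\big)\Big]\le0.\tag{11}$$
*Suppose also that one of the following holds:*

* *(W1) $\int_0^1W=\infty$;*
* *(W2) $|Du|\le G(d)$ almost everywhere, where $G$ is continuous and $G(r)=o(W(r))$ as $r\to0$.*

*Then the conclusion of Theorem 1 holds for $u$.*

*Proof.* Take $L$ and $\omega$ from Lemma 4, with $q=Q$ and $p_0=h^{-1}(4A)$. By (11), for all small $\eta>0$,
$$p\eta J\le\tfrac14h(p\eta W(d))+\tfrac18h(p_0)\quad\text{in }\Omega,\qquad p_0\le p\le L.\tag{12}$$
Fix such an $\eta$ and a point $x_0\in\Omega$. Define
$$\rho=1+\eta W(d),\qquad \operatorname{dist}_\rho(x,y)=\inf_\gamma\int_\gamma\rho\,ds,\qquad F=\operatorname{dist}_\rho(x_0,\cdot),$$
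where $\gamma$ ranges over rectifiable curves in $\Omega$ from $x$ to $y$. By (9),
$$\operatorname{dist}_\rho(x,y)\le Q|x-y|+\eta\Gamma(x,y).\tag{13}$$
The function $v=u-u(x_0)-\omega(F)$ is continuous in $\Omega$, and it is negative where $F\ge R$. We claim that $v\le0$. Suppose instead that $\sup v>0$.

*Step 1: the supremum is attained in $\Omega$.* Since $d$ is $1$-Lipschitz, $F(y)\ge\eta\int_{d(y)}^{d(x_0)}W$. Under (W1), the set $\{F\le R\}$ is therefore compact in $\Omega$, which suffices.

Under (W2), choose $\delta\in(0,d(x_0))$ with $G\le p_0\eta W$ on $(0,\delta]$. Since $G(d)$ is continuous, it bounds the derivative of $u$ along every arclength-parametrized curve in $\Omega$.

Let $d(y)<\delta$ and $F(y)<R$. Take a curve from $x_0$ to $y$ of $\rho$-length $\tau<R$. Let $y'$ be its last point with $d(y')=\delta$, and let $\tau'$ be the $\rho$-length up to $y'$. Then
$$u(y)-u(y')\le p_0(\tau-\tau')\le\omega(\tau)-\omega(\tau')\le\omega(\tau)-\omega(F(y')).$$
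Letting $\tau\to F(y)$ gives $v(y)\le\max_{\{d\ge\delta\}}v$. So the supremum is attained in this case too.

Let $x$ be a maximum point. Put $t=F(x)\in(0,R)$ and $p=\omega'(t)$.

*Step 2: the gradient is large near $x$.* For small $r>0$, let $y$ minimize $F$ on $\partial B_r(x)$. Every curve from $x_0$ to $x$ crosses this sphere, so $F(x)\ge F(y)+r\min_{\overline B_r(x)}\rho$. By maximality and concavity,
$$u(x)-u(y)\ge\omega(F(x))-\omega(F(y))\ge p\,r\min_{\overline B_r(x)}\rho.$$
Since $u$ is locally Lipschitz, there are points of differentiability $x_k\to x$ with
$$\liminf_k|Du(x_k)|\ge p\rho(x).$$

*Step 3: the nonlocal term at $x_k$.* Put
$$\varepsilon_k=|u(x)-u(x_k)|+p\operatorname{dist}_\rho(x,x_k),$$
so that $\varepsilon_k\to0$. Maximality, the triangle inequality, (13), and the bound $\omega'\le p$ on $[t,\infty)$ give, for $y\in\Omega$,
$$u(y)-u(x_k)\le\omega(t+Q|y-x_k|)-\omega(t)+p\eta\Gamma(x_k,y)+\varepsilon_k.$$
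By (7), the left side is also at most $C|y-x_k|$, with $C$ independent of $k$. We may therefore replace $\varepsilon_k$ by $\min(\varepsilon_k,C|y-x_k|)$. The resulting inequality extends to $y\in\overline\Omega$ by our boundary convention.

Integrate it against $\mu_{x_k}$. By (8), Lemma 4(ii), (12) and (5),
$$h(|Du(x_k)|)\le A+\tfrac14h(p)+\tfrac14h\big(p\eta W(d(x_k))\big)+\tfrac18h(p_0)+o(1).$$
Since $A=\frac14h(p_0)$, letting $k\to\infty$ gives $h(p\rho(x))\le\frac78h(p\rho(x))$. This contradiction proves $v\le0$.

*Step 4: conclusion.* Use (13) and let $\eta\to0$. Since $x_0$ was arbitrary,
$$|u(x)-u(y)|\le\omega(Q|x-y|)\le QL|x-y|.$$
In particular $M\le\omega(Q\operatorname{diam}\Omega)$. Lemma 4(i) then gives
$$R\le Q\operatorname{diam}\Omega+(M'-M)/p_0.$$
The number $L$ does not depend on $M'$. Letting $M'\downarrow M$ in Lemma 4(iii) proves the second inequality in (1). The first is part of Lemma 4. $\square$

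## 4. Proof of Theorem 1

### Case (a)

The density bound makes jumps into thin boundary layers rare. The proof is the standard porosity argument.

**Lemma 6.** *If $\Omega$ is uniform and the density bound in (a) holds, there are $C,\theta>0$ such that*
$$\mu_x\{y:d(y)\le s\,d(x)\}\le Cs^\theta d(x)^{-\sigma}\qquad(x\in\Omega,\ 0<s\le\tfrac12).\tag{14}$$

*Proof.* Put $c=1/(8Q)$. Let $y\in\Omega$ and $0<t<\operatorname{diam}\Omega$. Some uniform curve starting at $y$ has length greater than $t/2$. Its point $y'=\gamma(t/4)$ satisfies $d(y')\ge2ct$. Thus $B_{ct}(y')\subset\Omega\cap B_{t/2}(y)$, and $d>ct$ on this ball.

Fix $x$ and $r<2\operatorname{diam}\Omega$, and set
$$E_t=\{y\in\Omega\cap B_{r+t}(x):d(y)\le t\}.$$
For $t\le r/2$, take a maximal $t$-separated subset $\{y_i\}$ of $E_t$. The balls $B_t(y_i)$ cover $E_t$. The balls $B_{ct}(y_i')$ are disjoint and lie in $E_{2t}\setminus E_{ct}$. Hence
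$$|E_{2t}|-|E_{ct}|\ge c^N|E_t|\ge c^N|E_{ct}|.$$
Iteration gives $|E_t|\le C(t/r)^\theta r^N$ for $0<t\le r$, with $C,\theta$ depending only on $N,Q$.

The set in (14) lies outside $B_{d(x)/2}(x)$. Apply the last bound with $t=s\,d(x)$ on the annuli $r/2\le|y-x|<r$, where $r=2^kd(x)$ and $k\geq 0$. Summing over $k$ proves (14). $\square$

*Construction of the weight.* A regularly varying function satisfying (I) has index at least $\sigma$. If the index exceeds $\sigma$, the function eventually dominates $p^\sigma$. If the index equals $\sigma$, the function is asymptotic to a $C^1$ function $g$ with $pg'(p)/g(p)\to\sigma$ [BGT, Theorem 1.8.2]. In either case there is a $C^1$ function $h_0$, defined near infinity, such that
$$h_0\le h,\qquad \frac{ph_0'(p)}{h_0(p)}\to\sigma,\qquad\int^\infty f_0=\infty,\quad\text{where } f_0(p)=\Big(\frac{h_0(p)}p\Big)^{1/\alpha}.$$
Note that $pf_0'/f_0\to-1$.

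Put $\kappa=\frac12\min(\sigma,\theta)$ and $\beta=\frac12(1+\sigma)$. Choose $P$ so large that, on $[P,\infty)$:

* $h_0\le h$, and $h_0(p)p^{-\beta}$ decreases;
* $f_0$ decreases, and its inverse $W:(0,f_0(P)]\to[P,\infty)$ satisfies $|1+rW'(r)/W(r)|\le\kappa$.

Extend $W$ by $W(r)=Pf_0(P)/r$ for $r>f_0(P)$. Since $\int^\infty f_0=\infty$, condition (W1) holds. Moreover,
$$sW(s)\le rW(r)\max(s/r,r/s)^\kappa\qquad(r,s>0).\tag{15}$$

*Verification of (11).* Write $d=d(x)$. If $|x-y|\ge d/2$, then $\delta_{xy}\le|x-y|$, and (15) gives
$$\Gamma(x,y)\le6Q\int_{\delta_{xy}}^{2|x-y|}W\le C\,d\,W(d)\left[\Big(\frac d{d(y)}\Big)^\kappa+\Big(\frac{|x-y|}d\Big)^\kappa\right].$$
The bracket has $\mu_x$-integral at most $Cd^{-\sigma}$ over this region. This follows by dyadic summation from (14) and (T), because $\kappa<\min(\theta,\sigma)$. Together with (10) and (15), we obtain
$$J(x)\le Cd^\alpha W(d)\le C\,h_0\big(\max(W(d),P)\big).$$
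The last inequality follows from the definition of $W$. Since $h_0(p)p^{-\beta}$ decreases, for $0<\eta\le1$ we get
$$\eta J(x)\le C\eta^{1-\beta}h_0\big(\max(\eta W(d),P)\big)\le C\eta^{1-\beta}\big[h(\eta W(d))+h(P)\big].$$
This proves (11), and Proposition 5 applies. $\square$

### Case (b)

Recall that $f(p)\ge1/p$ for large $p$. Thus (7) gives $u(y)-u(x)\le C|y-x|/d(x)$, where $C$ may depend on $M$. Also $u(y)-u(x)\le M$. By (5) and (8), there is $a\ge1$ such that
$$|Du|\le G(d)\ \text{ almost everywhere},\qquad G(r)=h^{-1}(ar^{-\sigma}).$$
The identity
$$\int_0^1h^{-1}(ar^{-\sigma})\,dr=\int_0^\infty\min\big\{1,(a/h(p))^{1/\sigma}\big\}\,dp\tag{16}$$
and (B) show that $G$ is integrable near zero. Define
$$W(r)=G(r)\Big(\int_0^rG\Big)^{-1/2}+2r^{-\sigma}\int_{\min(r/2,1)}^1t^{\sigma-1}G(t)\,dt.$$
This function is continuous, positive and nonincreasing, and (W2) holds. It is also integrable near zero: the first term is the derivative of $2(\int_0^rG)^{1/2}$, and the second is integrable by Fubini's theorem.

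For $r\le s\le1$, restricting the second integral to $[s/2,s]$ gives $W(r)\ge(s/r)^\sigma G(s)$. If $r^\sigma\le\eta\le1$, take $s=\eta^{-1/\sigma}r$ to get $h(\eta W(r))\ge\eta r^{-\sigma}$. Hence
$$\eta r^{-\sigma}\le1+h(\eta W(r))\qquad(r>0,\ 0<\eta\le1).\tag{17}$$

Put $V(r)=\int_0^rW$. Then $rW(r)\le V(r)\to0$ as $r\to0$, and $\Gamma(x,y)\le6QV(|x-y|)$. Use (10), and split the remaining jumps at length $\sqrt d$. This gives
$$J(x)\le C\Big[V(d)\,d^{-\sigma}+V(\sqrt d)\,d^{-\sigma}+V(\operatorname{diam}\Omega)\,d^{-\sigma/2}\Big].$$
So for every $\varepsilon\in(0,\frac14]$ we have $J\le\varepsilon d^{-\sigma}+C_\varepsilon$. By (17),
$$\eta J\le\tfrac14h(\eta W(d))+\varepsilon+C_\varepsilon\eta.$$
This proves (11), and Proposition 5 applies. The weight depends on $M$, but the constants in (1) do not. $\square$

### Case (c)

Here $h$ may be irregular, and we use a cancellation in $\mathcal I_\Omega$. It reflects the fact that the censored process does not reach the boundary [BBC].

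**Lemma 7.** *Let $\Omega$ be $C^1$ and $\Theta=\log(\operatorname{diam}\Omega/d)\ge0$. Then $\mathcal I_\Omega\Theta$ is bounded above in $\Omega$.*

*Proof.* For $0<s\le\frac12$, Lemma 6 gives
$$\int_{\{d(y)\le s\,d(x)\}}|\Theta(y)-\Theta(x)|\,\mu_x(dy)\le Cs^{\theta/2}d(x)^{-\sigma}.$$
On the complementary set,
$$|\Theta(y)-\Theta(x)|\le\log\Big(1+\frac{|x-y|}{s\,d(x)}\Big).$$
In particular, $|\mathcal I_\Omega\Theta|\le Cd^{-\sigma}$.

Let $d(x_k)\to0$. Translate, rotate and dilate so that a nearest boundary point to $x_k$ becomes $0$ and $x_k$ becomes $e_N$. Since $\Omega$ is $C^1$, the rescaled distances to the complement converge locally uniformly to $z_N^+$. The two estimates above justify passing to the limit, first in $k$ and then as $s\to0$. We obtain, with $c>0$,
$$d(x_k)^\sigma\,\mathcal I_\Omega\Theta(x_k)\longrightarrow\int_{z_N>0}\frac{-\log z_N}{|z-e_N|^{N+\sigma}}\,dz=c\int_0^\infty\frac{-\log t}{|t-1|^{1+\sigma}}\,dt.$$
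Substituting $t\mapsto1/t$ on $(1,\infty)$ turns the last integral into
$$\int_0^1\frac{(1-t^{\sigma-1})\log(1/t)}{(1-t)^{1+\sigma}}\,dt<0.$$
Thus $\mathcal I_\Omega\Theta<0$ near $\partial\Omega$, and it is bounded elsewhere. $\square$

We now adapt the boundary penalization of [BT]. Let $n$ be the inner unit normal. Choose $\bar r>0$ such that
$$(y-z)\cdot n(z)\ge-\tfrac14|y-z|\qquad(z\in\partial\Omega,\ y\in\Omega\cap B_{\bar r}(z)).$$
Apply Lemma 4 with $q=2$, $p_0=\max\{h^{-1}(4A),2M/\bar r\}$ and $M'<2M$. Then $R<\bar r$.

Fix $x_0\in\Omega$. We claim that $u\le u(x_0)+\omega(2|\cdot-x_0|)$. Otherwise, for all small $\eta>0$, the function
$$u-u(x_0)-\omega(2|\cdot-x_0|)-\eta\Theta$$
has a positive maximum at some $x=x_\eta\in\Omega$. We have $t=2|x-x_0|\in(0,R)$. Put $p=\omega'(t)\ge p_0$. Lemmas 4 and 7 give
$$\mathcal I_\Omega u(x)\le\tfrac14h(p)+C\eta.$$

Along a sequence $\eta\to0$, let $x_\eta\to\bar x$. For small $\eta$ in this sequence, we find a unit vector $\xi$ such that
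$$u(x)-u(x+s\xi)\ge ps\quad\text{for all small }s>0.\tag{18}$$

If $\bar x\in\Omega$, let $\xi$ point from $x$ to $x_0$. Since $\Theta$ is Lipschitz near $\bar x$, maximality gives the lower bound $(2p-C\eta)s\ge ps$.

If $\bar x\in\partial\Omega$, put
$$e=\frac{x_0-\bar x}{|x_0-\bar x|},\qquad \xi=\frac{e+n(\bar x)}{|e+n(\bar x)|}.$$
Then $\xi\cdot e=\xi\cdot n(\bar x)\ge\sqrt{3/8}>\frac12$. Almost everywhere in $\Omega$, $Dd$ is the inner normal at a nearest boundary point. So, near $\bar x$, motion in the direction $\xi$ decreases $\Theta$. It also decreases $2|\cdot-x_0|$ at rate at least one. Maximality again gives (18).

The function $\mathcal I_\Omega u$ is continuous in $\Omega$, because $u$ is bounded and locally Lipschitz. Thus (8) and (18) imply
$$h(p)\le A+\mathcal I_\Omega u(x)\le\tfrac12h(p)+C\eta.$$
This is impossible for small $\eta$. The claim follows, and so $u$ is globally Lipschitz.

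To obtain (1), apply Proposition 5 with $G$ constant and $W(r)=r^{-\alpha/2}$. Here $\Gamma(x,y)\le C|x-y|^{(1+\sigma)/2}$. Hence $J$ is bounded, and (11) holds. $\square$

## 5. Proof of Theorem 3

### A radial inequality

For parts 1, 3 and 4, assume $0\in\Omega$. Put $\kappa=\alpha/2$, so that $\kappa<N-\sigma$.

**Lemma 8.** *There are $c_0>0$ and $r_*\in(0,1]$ with the following property. If $\psi\in C^1(0,\infty)$ and $r^{1+\kappa}\psi'(r)$ is positive and nondecreasing, then $U=\psi(|\cdot|)$ satisfies*
$$\mathcal I_\Omega U(x)\ge c_0\,r^\alpha\psi'(r)\qquad(0<r=|x|\le r_*).$$

*Proof.* Inversion in the unit sphere gives
$$c_1:=\int_{\mathbb R^N}\frac{1-|y|^{-\kappa}}{|e_1-y|^{N+\sigma}}\,dy=\int_{|y|<1}\frac{(1-|y|^\kappa)(|y|^{\sigma-N}-|y|^{-\kappa})}{|e_1-y|^{N+\sigma}}\,dy>0.$$
The monotonicity hypothesis implies, for all $r,t>0$,
$$\psi(t)-\psi(r)\ge\kappa^{-1}r\psi'(r)\big(1-(r/t)^\kappa\big).$$
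Therefore
$$\mathcal I_\Omega U(x)\ge\kappa^{-1}r\psi'(r)\Big(c_1r^{-\sigma}-\int_{\mathbb R^N\setminus\Omega}|x-y|^{-N-\sigma}dy\Big).$$
The last integral is bounded for $x$ near $0$. Take $c_0=c_1/(2\kappa)$ and $r_*$ small. $\square$

### Part 1

Suppose $\int_1^\infty f<\infty$. Since $f(s)\ge f(p)(p/s)^{1/\alpha}$ for $s\ge p$, we have
$$f(p)\le\bar f(p):=\frac1\alpha\int_p^\infty f(s)\,\frac{ds}s.$$
The function $\bar f$ is positive, decreasing and integrable on $[1,\infty)$. Put
$$w(r)=\inf\{p\ge1:\bar f(p)\le c_0^{1/\alpha}r\}.$$
Then $w$ is nonincreasing, $w\in L^1(0,1)$, and $w(r)\to\infty$ as $r\to0$. Moreover,
$$h(p)\le c_0r^\alpha p\qquad\text{whenever }p\ge w(r).\tag{19}$$

Define $\psi(0)=0$ and
$$\psi'(r)=\frac4r\int_0^1\min(r/s,s/r)^\kappa\,w(s)\,ds.$$
Then $\int_0^\infty\psi'=(8/\kappa)\int_0^1w<\infty$, and $\psi$ satisfies the hypothesis of Lemma 8. Restricting the integral to $[r/2,r]$ shows that $\psi'(r)\ge w(r)$ for $r\le1$.

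Let $u=\psi(|\cdot|)$. By Lemma 8 and (19), $h(|Du|)\le\mathcal I_\Omega u$ for $0<|x|\le r_*$. Both sides are bounded on $\Omega\setminus B_{r_*}$. Since $\psi(r)/r\to\infty$ as $r\to0$, no $C^1$ function touches $u$ from above at $0$. Thus $u$ is a subsolution for large $A$, and it is not Lipschitz near $0$.

### Part 2

Now place the origin on $\partial\Omega$. Since (B) fails, (16) shows that $\int_0^1h^{-1}(ar^{-\sigma})\,dr=\infty$ for every $a>0$. We can therefore choose $R_0=\operatorname{diam}\Omega>R_1>\cdots\to0$ such that $\varpi(R_k)\le4^{-k}$ for $k\ge1$ and
$$\int_{R_{k+1}}^{R_k}h^{-1}\big(2^{-k-2}\Lambda(2r)^{-\sigma}\big)\,dr>2^{-k-1}\qquad(k\geq 0).$$
On each interval $(R_{k+1},R_k)$, choose a smooth, compactly supported $\psi'\ge0$ that lies below this integrand and has integral $2^{-k-1}$. With $\psi(0)=0$, we get $\psi(R_k)=2^{-k}$ and
$$h(\psi'(r))\le\tfrac12\psi(r)\,\Lambda(2r)^{-\sigma}\qquad(0<r\leq R_0).$$

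Let $\mu_x$ have total mass $\Lambda(2|x|)^{-\sigma}$ and density on $\Omega$ proportional to
$$\big(\tfrac12\psi(|x|)-\psi(|y|)\big)^+.$$
This function is positive for $y$ near $0$, so the density is well defined and jointly continuous. It vanishes unless $|y|<|x|$. All jumps therefore have length less than $2|x|$, and (T) holds.

For $u=-\psi(|\cdot|)$ we have
$$\mathcal Iu(x)\ge\tfrac12\psi(|x|)\,\Lambda(2|x|)^{-\sigma}\ge h(|Du(x)|).$$
Since $\Omega$ is connected, for large $k$ it contains a point $x_k$ with $|x_k|=R_k$. At these points,
$$|u(x_k)-u(0)|=2^{-k}\ge2^k\varpi(|x_k|).$$

### Parts 3 and 4

We use a truncation argument. Suppose $U\in C^1(\overline\Omega\setminus\{0\})$ satisfies (E) pointwise in $\Omega\setminus\{0\}$ and tends to $-\infty$ at $0$. Then $u_k=\max(U,-k)$ is a subsolution with the same $A$. Indeed, where $U>-k$ we have $\mathcal Iu_k\ge\mathcal IU$. Elsewhere $u_k$ attains its minimum, so every upper test function has zero gradient and $\mathcal Iu_k\ge0$.

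For part 3, take $h(p)=p^\sigma$ and $U=a\log|x|$, with $c_0a^\alpha=1$. Lemma 8 gives $|DU|^\sigma\le\mathcal I_\Omega U$ for $0<|x|\le r_*$, and both sides are bounded in the rest of $\Omega$. So all the $u_k$ solve (E) with one constant $A$. As $k\to\infty$,
$$\operatorname{osc}u_k=k+O(1),\qquad\|Du_k\|_\infty=a\,e^{k/a}.$$

For part 4, take
$$\mu_x(dy)=\mathbf 1_{\{y\in\Omega,\ |y|>|x|\}}\,|x-y|^{-N-\sigma}dy,\qquad U=-|x|^{-\gamma},$$
where $\gamma>0$ satisfies $\gamma+\sigma>m(\gamma+1)$. Such a $\gamma$ exists because $m<1$. Then $\mathcal IU\ge0$ in $\Omega\setminus\{0\}$, and near $0$,
$$\mathcal IU(x)\ge c|x|^{-\gamma-\sigma}\ge|DU(x)|^m.$$
Again all the $u_k$ solve (E) with one constant $A$, and $\operatorname{osc}u_k\to\infty$. Hence a bound independent of $u$, as in (3), cannot hold in general for $m<1$. $\square$

## References

[BBC] K. Bogdan, K. Burdzy, Z.-Q. Chen, *Censored stable processes*, Probab. Theory Related Fields 127 (2003).

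[BGT] N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.

[BKLT] G. Barles, S. Koike, O. Ley, E. Topp, *Regularity results and large time behavior for integro-differential equations with coercive Hamiltonians*, arXiv:1404.4695.

[BLT] G. Barles, O. Ley, E. Topp, *Lipschitz regularity for integro-differential equations with coercive Hamiltonians and application to large time behavior*, arXiv:1602.07806.

[BST] A. Biswas, A. Sen, E. Topp, *Lipschitz regularity for fractional $p$-Laplacian with coercive gradients*, arXiv:2604.07489.

[BT] G. Barles, E. Topp, *Lipschitz regularity for censored subdiffusive integro-differential equations with superfractional gradient terms*, arXiv:1412.2621.

[CLLT] A. Ciomaga, T. M. Lê, O. Ley, E. Topp, *Improved regularity for nonlocal Hamilton–Jacobi equations with superlinear Hamiltonians*, arXiv:2609.16918.

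[CLP] I. Capuzzo Dolcetta, F. Leoni, A. Porretta, *Hölder estimates for degenerate elliptic equations with coercive Hamiltonians*, Trans. Amer. Math. Soc. 362 (2010).

[G] G. Gripenberg, *Unique solutions of some Volterra integral equations*, Math. Scand. 48 (1981).

[GO] F. W. Gehring, B. G. Osgood, *Uniform domains and the quasi-hyperbolic metric*, J. Analyse Math. 36 (1979).

[KNV] A. Kiselev, F. Nazarov, A. Volberg, *Global well-posedness for the critical 2D dissipative quasi-geostrophic equation*, Invent. Math. 167 (2007).
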